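\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\bo}{\mathbf o}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Crit}{Crit}

\title[Curves of equilibria of electric fields]{Curves of equilibria of electric fields generated by point charges of arbitrary signs}
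\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the curves on which the electric field of finitely many point
charges of arbitrary signs can vanish. We classify all those that lie on a
plane or a sphere: apart from lines and circles, they are precisely the
neutral lines produced by Kelvin's method of images. These can approximate
any system of disjoint closed curves on a sphere, and five charges, but not
four, can create a nonplanar one. We also prove two finiteness theorems
with no assumption on the signs. There are only finitely many equilibria as
soon as one site is neither collinear with two other sites nor concyclic
with three. Moreover, coplanar charges have finitely many equilibria in
their plane, which proves a conjecture of Killian and of Erd\'elyi,
Rosenblatt and Rosenblatt. The classification rests on a parity argument at
the cusps of the complexified curve.
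\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Consider nonzero real charges $q_1,\ldots,q_N$, of any signs, placed at
distinct sites $\ba_1,\ldots,\ba_N\in\R^3$. On
$\Omega:=\R^3\setminus\{\ba_1,\ldots,\ba_N\}$ they generate the potential
and the field
\[
 U(\bx):=\sum_{i=1}^N\frac{q_i}{|\bx-\ba_i|},
 \qquad
 E(\bx):=-\nabla U(\bx)=\sum_{i=1}^Nq_i\frac{\bx-\ba_i}{|\bx-\ba_i|^3}.
\]
The set of equilibria $\Crit(U):=\{\bx\in\Omega:E(\bx)=0\}$ is
semialgebraic, and it has dimension at most one because $U$ is harmonic and
nonconstant. It therefore consists of finitely many points and finitely many
real-analytic semialgebraic arcs. We call any such arc in $\Crit(U)$ a
\emph{curve of equilibria}, and we say that an arc is \emph{circular} if it
is contained in a circle or a line.

The study of $\Crit(U)$ goes back to Maxwell~\cite{Maxwell} and to Morse and
Cairns~\cite{MC}. The number of its isolated points is bounded in terms
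of~$N$ \cite{GNS,Zolotov,EFO}, although not by the number $(N-1)^2$ that
Maxwell proposed~\cite{ABK}. As for curves, Enciso and
Peralta-Salas~\cite{EPS} recently proved that none exist when the charges
have one sign. For mixed signs, they showed that every curve of equilibria
lies in the zero set of $\sum_iq_i|\bx-\ba_i|^{-3}$.

This leaves open which configurations of mixed signs have curves of
equilibria, and what these curves look like. The first examples are due to
Janu\v{s}auskas~\cite{Jan}. Those recorded in~\cite{AHKT,ERR,EPS} are all
lines and circles, and the problem of determining which curves can occur is
raised in~\cite{ERR}. Even the simplest case has resisted. Killian~\cite{Killian}
conjectured that coplanar charges have no curve of equilibria in their own
plane. Equivalently, they should have finitely many equilibria there, which
is the main conjecture of Erd\'elyi, Rosenblatt and Rosenblatt~\cite{ERR}.

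Our goal is to settle this conjecture and, much more generally, to classify
the planar and spherical curves of equilibria of arbitrary configurations
in~$\R^3$.

There is a classical way of producing such curves. We say that the charges
form an \emph{image system} with respect to a plane $\Sigma$ if the
reflection in $\Sigma$ permutes the sites and reverses the signs of the
charges. If $\Sigma$ is the sphere of center $\bo$ and radius $R$, we require
instead that each charge $q$ at a site $\ba\ne\bo$ be accompanied by the
charge $-qR/|\ba-\bo|$ at the inverse point of~$\ba$; the charge at $\bo$,
if any, is arbitrary. In both cases $U$ is constant on~$\Sigma$. Hence $E$
vanishes on the \emph{neutral line} of the system, by which we mean the
subset of $\Sigma$ where the normal derivative of $U$ is zero. Our main
result is that nothing else can create a noncircular curve on~$\Sigma$, even
if one only asks for the tangential part of the field to vanish.

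\begin{theorem}\label{thm:main}
Let $\Sigma\subset\R^3$ be a plane or a sphere. Exactly one of the following
holds:
\begin{enumerate}
\item The charges form an image system with respect to $\Sigma$.
\item The critical set of $U|_{\Sigma\cap\Omega}$ is a finite union of
points, lines and circles.
\end{enumerate}
In particular, a curve of equilibria that lies on a plane or a sphere is
either circular or an arc of the neutral line of an image system.
\end{theorem}

The configurations that have a line or a circle of equilibria are easy to
list, and we do so in Section~\ref{sec:families}. Neutral lines, on the
other hand, can have essentially any shape.

\begin{theorem}\label{thm:flexible}
Let $\Lambda$ be a nonempty finite union of disjoint smooth simple closed
curves on a sphere $\Sigma$, and let $k\ge1$. There are an image system and a
diffeomorphism $\Psi$ of~$\Sigma$, as close to the identity in $C^k$ as we
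wish, such that $\Crit(U)\cap\Sigma=\Psi(\Lambda)$. Each curve of
$\Psi(\Lambda)$ is a connected component of $\Crit(U)$.
\end{theorem}

Our finiteness results depend only on the position of the sites. By a
\emph{rich circle} we mean a circle through at least four sites or a line
through at least three. Equivalently, it is a circle in
$\mathbb S^3:=\R^3\cup\{\infty\}$ through at least four of the points
$\infty,\ba_1,\ldots,\ba_N$.

\begin{theorem}\label{thm:finite}
The following statements hold for all nonzero charges $q_1,\ldots,q_N\in\R$.
\begin{enumerate}
\item If all the sites lie on a plane or a sphere $\Sigma$, then
$\Crit(U)\cap\Sigma$ is finite.
\item If some site lies on no rich circle, then $\Crit(U)$ is finite.
\item If some site lies on only one rich circle, then every curve of
equilibria is circular.
\item If two sites lie on exactly the same rich circles, then every curve of
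equilibria lies on a plane or a sphere.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:five}
If $N\le4$, every curve of equilibria is circular. If $N=5$, every curve of
equilibria is either circular or an arc of the neutral line of an image
system, and nonplanar curves do occur.
\end{corollary}

Part~(1) of Theorem~\ref{thm:finite} proves the conjecture mentioned above.
It is stated as open in the August 2026 version of~\cite{ERR}, where it is
proved for collinear charges. A short local argument was proposed in
\cite[Proposition~4.1]{AHKT}, and said there to extend to general planar
charge distributions. No such argument can work, since a uniformly charged
ring with a charge of the same sign at its center has a circle of equilibria
in its plane. Concerning part~(2), it was known that the equilibria are
nondegenerate when one site is chosen generically~\cite{MC}. Here the
positions that this site must avoid form an explicit finite union of circles
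and lines, which does not depend on the charges. The restriction of $U$ to a
line is studied quantitatively in~\cite{Oliveira,BKLNZ}, and
Theorem~\ref{thm:main} is a qualitative counterpart for planes.

The classification is incomplete in one respect: for $N\ge6$, we do not know
whether every curve of equilibria lies on a plane or a sphere. Nor do we
improve the known bounds on the number of isolated equilibria.

We now outline the proofs. From~\cite{EPS} we borrow the idea of continuing
a curve of equilibria to a compact Riemann surface, the paraboloid embedding,
and the use of the reality of the sites at the points where some distances
vanish. The argument of~\cite{EPS} ends by dividing by
$\sum_iq_i|\bx-\ba_i|^{-3}$, and this function vanishes identically on the
curves we are interested in. In Section~\ref{sec:rich} we work instead with a
linear relation in a five-dimensional Lorentz space. It shows that the
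distances vanish at least four at a time, and this yields
Theorem~\ref{thm:finite}.

For Theorem~\ref{thm:main} such cancellations cannot be excluded, so we
consider the first derivative of the potential that does not vanish along the
curve. Its individual terms have poles of high order. However, the singular
part of the potential is homogeneous of half-integer degree, while the
regular part only involves integer powers. We show in
Section~\ref{sec:local} that, because of this mismatch, the poles always
cancel unless the curve is circular. In Section~\ref{sec:global} we deduce
that the derivative is identically zero, which is absurd. Lines, circles and
neutral lines are discussed in Section~\ref{sec:families}, and the example
with five charges is given in Appendix~\ref{sec:five}.

\section{From a real arc to a compact Riemann surface}\label{sec:surface}

This section collects two standard tools: the algebraic continuation of an
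arc and the Kelvin transform.

A \emph{Nash function} on an interval $I$ is a real-analytic function that is
algebraic over the field $\R(\tau)$ of rational functions of the parameter.
We also allow complex combinations of such functions. A \emph{Nash arc} is a
nonconstant curve whose coordinates are Nash functions. A semialgebraic set
of dimension at most one is a finite union of points and Nash arcs
\cite[Chapters~2, 8 and~9]{BCR}. The square root of a positive Nash function
is again a Nash function.

\begin{lemma}\label{lem:surface}
Let $f_1,\ldots,f_m$ be Nash functions on $I$, not all constant. There are a
compact connected Riemann surface $C$ and meromorphic functions on $C$, which
we still denote by $f_1,\ldots,f_m$, such that a polynomial in
$f_1,\ldots,f_m$ with complex coefficients vanishes identically on $I$ if and
only if it does on~$C$.
\end{lemma}

\begin{proof}
Analytic functions on an interval form an integral domain, so the $f_j$
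generate a field over~$\C$. This field is finitely generated and has
transcendence degree one. It is therefore isomorphic to the field of
meromorphic functions of a compact connected Riemann surface.
\end{proof}

Given $\bo\in\R^3$ and $R>0$, let
$\bx^*:=\bo+R^2(\bx-\bo)/|\bx-\bo|^2$. The Kelvin transform
\[
 \cK f(\bx):=\frac{R}{|\bx-\bo|}\,f(\bx^*)
\]
is an involution, and for $\ba\ne\bo$ it satisfies
\begin{equation}\label{eq:kelvin}
 \cK\frac1{|\bx-\ba|}=\frac{R}{|\ba-\bo|}\,\frac1{|\bx-\ba^*|},
 \qquad
 \cK\frac1{|\bx-\bo|}=\frac1R,
 \qquad
 \cK1=\frac R{|\bx-\bo|}.
\end{equation}
Thus $\cK(U-c)$ is, up to an additive constant, again a potential of point
charges. If $U-c$ and its gradient vanish at a point $\bx\ne\bo$, then
$\cK(U-c)$ and its gradient vanish at~$\bx^*$. The same is true of the
restrictions of these functions to a surface and to its inverse image.

\begin{lemma}\label{lem:images}
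The potential $U$ is constant on $\Sigma\cap\Omega$, where $\Sigma$ is a
plane or a sphere, if and only if the charges form an image system with
respect to~$\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a sphere, and let $\cK$ be the associated Kelvin transform.
If $U=c$ on $\Sigma\cap\Omega$, no site lies on $\Sigma$. The Schwarz
reflection principle \cite[Chapter~4]{ABR} gives $U-c=-\cK(U-c)$ near
$\Sigma$, and hence everywhere by analyticity. Comparing the singularities of
both sides by means of~\eqref{eq:kelvin}, we see that the charges form an
image system. Conversely, consider an image system with charge $q$ at the
center, possibly $q=0$. By~\eqref{eq:kelvin}, the function $U-q/R$ changes
sign under $\cK$, so it vanishes on~$\Sigma$. For a plane one argues in the
same way with the ordinary reflection.
\end{proof}

\section{Zeros of the distance functions and rich circles}\label{sec:rich}

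In this section we prove Theorem~\ref{thm:finite}. The point is that,
on the Riemann surface associated with a curve of equilibria, every zero of a
distance function determines a rich circle.

Write the vectors of $\R^5$ as $Y=(Y_0,Y',Y_4)$, with $Y'\in\R^3$, and set
\[
 \langle Y,Z\rangle:=Y_0Z_4+Y_4Z_0-2\,Y'\cdot Z'.
\]
This form has signature $(1,4)$, and we extend it bilinearly to $\C^5$. Let
\[
 \iota(\bx):=(1,\bx,\bx\cdot\bx),\qquad \iota(\infty):=(0,0,1).
\]
Then
\[
 \langle\iota(\bx),\iota(\mathbf y)\rangle=|\bx-\mathbf y|^2,
 \qquad
 \langle\iota(\bx),\iota(\infty)\rangle=1,
\]
and $\iota$ identifies $\mathbb S^3$ with the set of real null lines. We will
use three elementary facts of M\"obius geometry.
\begin{itemize}
\item Three distinct points of $\mathbb S^3$ give linearly independent
vectors, as their Gram matrix has zero diagonal and positive entries
elsewhere.
\item The points whose vectors lie in the span of these three form the circle
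of $\mathbb S^3$ through them.
\item Every plane or sphere has an equation $\langle B,\iota(\bx)\rangle=0$,
with $B\ne0$ real and unique up to a factor.
\end{itemize}

Let $\Gamma$ be a curve of equilibria. We apply Lemma~\ref{lem:surface} to
its coordinates $x=(x_1,x_2,x_3)$ and to the distances $r_i:=|x-\ba_i|$. On
$\Gamma$ the potential takes a constant value $c$, and it is convenient to
regard $-c$ as a charge at infinity. So we put
\[
 \ba_0:=\infty,\qquad q_0:=-c,\qquad r_0:=1,\qquad
 \cI:=\{i\in\{0,\ldots,N\}:q_i\ne0\}.
\]
With $A_i:=\iota(\ba_i)$ and $X:=\iota(x)$, we have
$r_i^2=\langle A_i,X\rangle$ for $0\le i\le N$.

\begin{lemma}\label{lem:relation}
Let $S:=\sum_{i=1}^Nq_ir_i^{-3}$. The following identities hold on $C$:
\begin{equation}\label{eq:relations}
 \sum_{i\in\cI}\frac{q_i}{r_i}=0,
 \qquad
 \sum_{i\in\cI}\frac{q_i}{r_i^3}\,A_i=SX.
\end{equation}
\end{lemma}

\begin{proof}
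It suffices to check them on $\Gamma$, where the first one says that $U=c$.
Let $D$ be the difference of the two sides of the second one. Its first
component is zero by the definition of~$S$, and the next three are those of
$-E(x)=0$. Hence $D$ is a multiple of $A_0$. Since $\langle A_0,X\rangle=1$
and $\langle D,X\rangle=\sum_{i\in\cI}q_i/r_i=0$, we get $D=0$.
\end{proof}

Fix $p\in C$ and a local coordinate $t$ centered at $p$. Let $k$ be the
integer for which $\widehat X:=t^kX$ is holomorphic and nonzero at $p$, and
define
\[
 \nu_i(p):=\ord_p\langle A_i,\widehat X\rangle=k+2\ord_p(r_i)\ge0.
\]
For each $i$, there is some $p$ with $\nu_i(p)>0$. Otherwise $X/r_i^2$ would
be holomorphic on $C$, hence constant, and $x$ would be constant too.

\begin{proposition}\label{prop:rich}
Suppose that $\nu:=\max_{i\in\cI}\nu_i(p)$ is positive. Then there is a
circle $K_p\subset\mathbb S^3$ that contains at least four points $\ba_i$
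with $i\in\cI$, and such that
\[
 \nu_i(p)=\begin{cases}\nu&\text{if }\ba_i\in K_p,\\
 0&\text{if }\ba_i\notin K_p\end{cases}
 \qquad(i\in\cI).
\]
Moreover, the span $\Pi$ of $\iota(K_p)$ is a nondegenerate subspace, and it
consists of all the real vectors orthogonal to $\widehat X(p)$.
\end{proposition}

\begin{proof}
Let $P:=\widehat X(p)$, which is a null vector, and let
$J:=\{i\in\cI:\nu_i(p)=\nu\}$.

Suppose first that $P$ is a multiple of a real vector. Then it represents a
point of $\mathbb S^3$, so it is orthogonal to at most one $A_i$, and $J$ has
a single element~$j$. The term $q_j/r_j$ then has smaller order at $p$ than
all the others in the first identity of~\eqref{eq:relations}, which is
impossible.

Therefore $P=P_1+\mathrm iP_2$, with $P_1,P_2$ real and linearly independent.
The equation $\langle P,P\rangle=0$ says that their Gram matrix is a multiple
of the identity. As the signature is $(1,4)$, this multiple is negative. Thus
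$\Pi:=\{P_1,P_2\}^\perp$ is a nondegenerate subspace of dimension three,
whose complexification does not contain $P$. By definition, $\nu_i(p)>0$ if
and only if $A_i\in\Pi$.

The functions $r_i^{-3}$ with $i\in J$ have a common order $e$ at $p$, and
those with $i\in\cI\setminus J$ have larger order. Multiply the second
identity of~\eqref{eq:relations} by $t^{-e}$ and let $t\to0$. The right-hand
side is a scalar multiple of $\widehat X$, so we obtain
\[
 \sum_{i\in J}\lambda_iA_i=\lambda P,
 \qquad\lambda\in\C,\quad\lambda_i\in\C\setminus\{0\}.
\]
The left-hand side lies in the complexification of $\Pi$, so $\lambda=0$. The
vectors $A_i$ with $i\in J$ are thus linearly dependent, which forces
$\#J\ge4$. Any three of them span $\Pi$, so $\Pi$ defines a circle $K_p$.
Finally, if $i\in\cI$ and $\ba_i\in K_p$, then $A_i$ is a linear combination
of vectors $A_j$ with $j\in J$. Hence $\nu_i(p)\ge\nu$, and equality holds by
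maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
An infinite semialgebraic subset of $\Crit(U)$ contains a curve of
equilibria. So we may assume that $\Gamma$ is such a curve, and in part~(1)
that $\Gamma\subset\Sigma$.

(1) Let $\langle B,\iota(\bx)\rangle=0$ be the equation of $\Sigma$, and pick
$p$ with $\nu_1(p)>0$. We have $\langle B,X\rangle=0$ on $\Gamma$, hence on
$C$. Thus $B$ is orthogonal to $\widehat X(p)$, that is, $B\in\Pi$. On the
other hand, $K_p$ contains at least three sites. Their vectors span $\Pi$ and
are orthogonal to $B$. This contradicts the nondegeneracy of~$\Pi$.

(2) Given a site $\ba_i$, pick $p$ with $\nu_i(p)>0$. Then $K_p$ is a rich
circle through~$\ba_i$. So if a curve of equilibria exists, every site lies
on a rich circle.

(3) Let $K$ be the only rich circle through $\ba_i$. Then $K_p=K$ whenever
$\nu_i(p)>0$. Choose two other indices $j,l\in\cI$ with $\ba_j,\ba_l\in K$.
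By Proposition~\ref{prop:rich}, $\nu_j\ge\nu_i$ and $\nu_l\ge\nu_i$ at every
point of $C$. Hence $r_j^2/r_i^2$ and $r_l^2/r_i^2$ have no poles, and are
equal to constants $\kappa_j,\kappa_l$. These are real, as one sees
on~$\Gamma$. Thus $\iota(\Gamma)$ is orthogonal to the linearly independent
real vectors $A_j-\kappa_jA_i$ and $A_l-\kappa_lA_i$. In other words,
$\Gamma$ lies in the intersection of two distinct planes or spheres.

(4) If $\ba_i$ and $\ba_j$ lie on the same rich circles,
Proposition~\ref{prop:rich} gives $\nu_i=\nu_j$ everywhere. Then $r_i/r_j$ is
constant, and this is the equation of a plane or a sphere.
\end{proof}

\section{A local bound for the first nonvanishing derivative}
\label{sec:local}

The following lemma is the heart of the proof of Theorem~\ref{thm:main}. It
concerns a germ of a curve in $\C^2$ through a point where several radicals
are singular. The germ may have a cusp of any type.

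\begin{lemma}\label{lem:local}
Let $u(t),v(t)$ be linearly independent holomorphic germs that vanish at
$t=0$. Let $\ell_1,\ldots,\ell_M$ be nonzero linear forms on $\C^2$, no two
of them proportional, and fix a holomorphic square root of each germ
$\ell_k(u(t),v(t))$. Given nonzero constants $c_k$ and a function $\varphi$
holomorphic near the origin, these roots determine a branch of
\[
 \Phi(u,v):=\sum_{k=1}^Mc_k\,\ell_k(u,v)^{-1/2}+\varphi(u,v)
\]
near each point $(u(t),v(t))$ with $t\ne0$ small.

Suppose that, for some $n\ge2$, all the partial derivatives of $\Phi$ of
orders $0,\ldots,n-1$ vanish along the curve. Then the derivatives of order
$n$ remain bounded along the curve as $t\to0$.
\end{lemma}

\begin{proof}
We may assume that $M\ge1$. All the functions below are evaluated along the
curve, orders are taken at $t=0$, and $f\sim g$ means that $f/g\to1$. The
statement is invariant under linear changes of the coordinates $(u,v)$. Since
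the two germs are linearly independent, we can thus assume that
\[
 a:=\ord u<b:=\ord v<\infty.
\]
Differentiating the vanishing derivatives of order $n-1$ with respect to $t$,
we find
\begin{equation}\label{eq:symbol}
 \partial_u^i\partial_v^{n-i}\Phi
 =\Bigl(-\frac{v'}{u'}\Bigr)^{i}\,\partial_v^n\Phi,
 \qquad0\le i\le n.
\end{equation}
As $v'/u'\to0$, it is enough to bound $\partial_v^n\Phi$.

\subsubsection*{Step 1: the singular part}
Write $\ell_k=\alpha_ku+\beta_kv$. At most one $\alpha_k$ can be zero. If one
were, its term in $\Phi$ would have order $-b/2$, while all the other terms
have order at least $-a/2$. This is incompatible with $\Phi=0$. So all the
$\alpha_k$ are nonzero, and
\[
 \Phi=\psi+\varphi,
 \qquad
 \psi:=u^{-1/2}g(v/u),
 \qquad
 g(y):=\sum_{k=1}^Mc_k'\,(1+\gamma_ky)^{-1/2}.
\]
Here the constants $c_k'$ are nonzero and the numbers
$\gamma_k:=\beta_k/\alpha_k$ are distinct. The $j$th Taylor coefficient of
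$g$ is a nonzero multiple of $\sum_kc_k'\gamma_k^j$, so $g\not\equiv0$ by
Vandermonde's determinant. Let $g(y)=\gamma y^m+O(y^{m+1})$, with
$\gamma\ne0$. Since $v/u\to0$,
\begin{equation}\label{eq:psi}
 \partial_v^i\psi\sim\gamma\,\frac{m!}{(m-i)!}\,u^{-m-1/2}\,v^{m-i},
 \qquad0\le i\le m.
\end{equation}
The order of this function is
\begin{equation}\label{eq:orders}
 o_i:=(m-i)\,b-\bigl(m+\tfrac12\bigr)a.
\end{equation}
By hypothesis,
\begin{equation}\label{eq:match}
 \partial_v^i\psi=-\partial_v^i\varphi,\qquad0\le i\le n-1,
\end{equation}
and the right-hand side is bounded. Since $o_m<0$, we must have $m\ge n$. The
lemma will therefore follow if we show that $o_n\ge0$.

\subsubsection*{Step 2: the parity argument}
Suppose that $o_n<0$, so that
\[
 o_{n-1}<b,\qquad o_{n-2}=o_{n-1}+b<2b.
\]
As $n\ge2$, we can expand
\[
 \partial_v^{n-2}\varphi=\varphi_0(u)+\varphi_1(u)\,v+O(v^2),
 \qquad
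 \partial_v^{n-1}\varphi=\varphi_1(u)+O(v),
\]
where $\varphi_0,\varphi_1$ are holomorphic functions of one variable. By the
inequality $o_{n-1}<b$, equation~\eqref{eq:match} with $i=n-1$ gives
\[
 \varphi_1(u)\sim-\partial_v^{n-1}\psi.
\]
Next, \eqref{eq:psi} shows that
$\partial_v^{n-2}\psi\sim v\,\partial_v^{n-1}\psi/(m-n+2)$. By the inequality
$o_{n-2}<2b$, equation~\eqref{eq:match} with $i=n-2$ then gives
\[
 \varphi_0(u)=-\partial_v^{n-2}\psi-\varphi_1(u)\,v+O(v^2)
 \sim\Bigl(1-\frac1{m-n+2}\Bigr)\,v\,\partial_v^{n-1}\psi .
\]
The constant in parentheses is nonzero because $m\ge n$.

We have shown that $\varphi_1(u)$ has order $o_{n-1}$ and that $\varphi_0(u)$
has order $o_{n-1}+b$. The order of a nonzero holomorphic function of $u$ is
an integer multiple of $a$. Hence both $o_{n-1}$ and $b$ belong to $a\Z$. But
if $b\in a\Z$, then $o_{n-1}\in\frac a2+a\Z$ by~\eqref{eq:orders}. This
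contradiction completes the proof.
\end{proof}

\section{Forcing the curve to be circular}\label{sec:global}

We now combine Lemma~\ref{lem:local} with the compactness of the Riemann
surface to prove Theorem~\ref{thm:main}.

Identify the plane $\{x_3=0\}$ with $\C$. The squared distance from
$z\in\C$ to a point $(\zeta,\eta)\in\C\times\R$ is $|z-\zeta|^2+\eta^2$.
This is the value at the vector $(1,z)$ of a positive semidefinite Hermitian
form on $\C^2$, and so is the constant function~$1$. It is therefore natural
to prove the following statement, in which Hermitian forms are linear in the
first argument.

\begin{proposition}\label{prop:planar}
Let $H_1,\ldots,H_M$ be nonzero positive semidefinite Hermitian forms on
$\C^2$, no two of them proportional, and let $c_1,\ldots,c_M$ be nonzero real
numbers. Suppose that the function
\[
 z\longmapsto\sum_{k=1}^Mc_k\,H_k\bigl((1,z),(1,z)\bigr)^{-1/2}
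\]
is not identically zero, and that it vanishes together with its gradient
along a Nash arc $\Gamma\subset\C$ contained in its domain. Then $\Gamma$ is
circular.
\end{proposition}

\begin{proof}
Assume that $\Gamma$ is not circular. Set
\[
 h_k(z,w):=H_k\bigl((1,z),(1,\bar w)\bigr),
 \qquad
 F(z,w):=\sum_{k=1}^Mc_k\,h_k(z,w)^{-1/2}.
\]
Each $h_k$ is a polynomial of degree at most one in each variable. The
function $F$ is holomorphic near the points $(z,\bar z)$ with $z\in\Gamma$,
and it restricts to the given function on $\{w=\bar z\}$.

\subsubsection*{Step 1: a nonzero meromorphic function}
Let $n$ be the smallest order of a derivative of $F$ that does not vanish
identically along $\Gamma$. This number is finite by analyticity, since the
domain of the given function is connected. By hypothesis, $n\ge2$.

We apply Lemma~\ref{lem:surface} to the functions $z$, $w:=\bar z$ and
$s_k:=h_k(z,w)^{1/2}$ on $\Gamma$. Each derivative of $F$ is a polynomial in
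$z$, $w$ and the $s_k^{-1}$, so it defines a meromorphic function on~$C$. At
all but finitely many points of $C$, this function is the corresponding
derivative of the branch of $F$ selected by the values of the $s_k$. The
derivatives of order less than $n$ vanish on all of $C$.

Both $z$ and $w$ are nonconstant. As in~\eqref{eq:symbol}, every derivative
of order $n$ is a multiple of
\[
 G:=\partial_w^nF,
\]
so $G$ is not identically zero. We will reach a contradiction by showing that
$G$ has no poles on $C$ and vanishes at the poles of $z$.

\subsubsection*{Step 2: local coordinates}
Fix $p\in C$. Let $\xi_0,\omega_0\in\C^2$ represent the points $[1:z(p)]$ and
$[1:\overline{w(p)}]$ of $\PP^1$, which are well defined even if $z$ or $w$
has a pole at~$p$. Complete them to bases $\xi_0,\xi_1$ and
$\omega_0,\omega_1$ of $\C^2$, and define $u$ and $v$ by
\[
 (1,z)=\frac{\xi_0+u\,\xi_1}{\lambda(u)},
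 \qquad
 (1,\bar w)=\frac{\omega_0+\bar v\,\omega_1}{\overline{\mu(v)}}.
\]
The denominators are the first components of the numerators, so $\lambda$ and
$\mu$ are affine functions. Notice that $\lambda(0)=0$ if $z$ has a pole
at~$p$.

The function $u$ is a M\"obius transform of $z$, the function $v$ is a
M\"obius transform of~$w$, and both vanish at $p$. They are linearly
independent. Indeed, a linear relation would give a nontrivial equation
$d_1|z|^2+d_2z+d_3\bar z+d_4=0$ on $\Gamma$. Its real or imaginary part would
be the equation of a circle or a line.

Let
\[
 \widetilde h_k(u,v):=H_k(\xi_0+u\,\xi_1,\,\omega_0+\bar v\,\omega_1)
 =\lambda\mu\,h_k,
 \qquad
 \widetilde F:=\sum_{k=1}^Mc_k\,\widetilde h_k^{-1/2}.
\]
Passing to a double cover of a disk around $p$, we can choose square roots of
$\lambda$ and $\mu$ along the curve. We then take
$\widetilde h_k^{1/2}:=\lambda^{1/2}\mu^{1/2}s_k$, so that
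$F=\lambda^{1/2}\mu^{1/2}\widetilde F$. The derivatives of $\widetilde F$ of
order less than $n$ thus vanish along the curve. Since $\partial_w$ is a
nonzero constant times $\mu^2\partial_v$, it follows that
\begin{equation}\label{eq:G}
 G=\mathrm{const}\cdot\lambda(u)^{1/2}\,\mu(v)^{2n+1/2}\,
 \partial_v^n\widetilde F
\end{equation}
along the curve.

\subsubsection*{Step 3: boundedness}
We claim that, for a suitable choice of $\xi_1$ and $\omega_1$, the function
$\partial_v^n\widetilde F$ is bounded near $p$. Let
$J:=\{k:H_k(\xi_0,\omega_0)=0\}$. The terms of $\widetilde F$ with
$k\notin J$ are holomorphic near $(u,v)=(0,0)$, so there is nothing to prove
if $J$ is empty. Assume that it is not.

If $\xi_0$ and $\omega_0$ were proportional, every $H_k$ with $k\in J$ would
have $\xi_0$ in its kernel, because it is semidefinite. This determines $H_k$
up to a factor, so $J$ would have exactly one element. Then $\widetilde F$
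would have exactly one unbounded term, contradicting that it vanishes along
the curve.

We may therefore choose $\xi_1:=\omega_0$ and $\omega_1:=\xi_0$. For
$k\in J$, Hermitian symmetry gives $H_k(\omega_0,\xi_0)=0$, and so
\[
 \widetilde h_k(u,v)=H_k(\omega_0,\omega_0)\,u+H_k(\xi_0,\xi_0)\,v .
\]
The two coefficients determine $H_k$, which is diagonal in the basis
$\xi_0,\omega_0$. Hence these linear forms are nonzero, and no two of them
are proportional. The claim now follows from Lemma~\ref{lem:local}, with
$\varphi$ equal to the sum of the terms with $k\notin J$.

\subsubsection*{Step 4: conclusion}
By~\eqref{eq:G} and Step~3, $G$ has no poles, so it is constant. The
nonconstant function $z$ has a pole at some point $p$. There $\lambda(0)=0$,
and~\eqref{eq:G} gives $G(p)=0$. Thus $G\equiv0$, contrary to Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:images}, the first alternative holds if and only if $U$ is
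constant on $\Sigma\cap\Omega$, and this excludes the second one. Suppose that
$U$ is not constant there. The critical set of $U|_{\Sigma\cap\Omega}$ is
then semialgebraic with empty interior, so it is a finite union of points and
Nash arcs. Let $\Gamma$ be one of these arcs, and let $c$ be the value of $U$
on it.

If $\Sigma$ is a plane, the restriction of $U-c$ has the form considered in
Proposition~\ref{prop:planar}, after we merge proportional terms and discard
those that cancel. If $\Sigma$ is a sphere, we first apply a Kelvin transform
centered at a point of $\Sigma\setminus\Gamma$. It turns $\Sigma$ into a
plane and preserves circular arcs. In both cases we conclude that $\Gamma$ is
contained in a circle or line $K\subset\Sigma$.

By analyticity, the whole component of $K\cap\Omega$ that contains $\Gamma$
is critical, and $U=c$ on it. Since $|U|$ tends to infinity at the sites, no
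site lies on $K$. Hence all of $K$ is critical, and the second alternative
holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
Two distinct circles have at most two common points. If $N\le4$, there are at
most five points $\infty,\ba_1,\ldots,\ba_N$, and hence at most one rich
circle. Parts~(2) and~(3) of Theorem~\ref{thm:finite} give the first
assertion.

Let $N=5$, and suppose that there is a noncircular curve of equilibria. Then
every site lies on at least two rich circles. Consequently each rich circle
contains exactly four of the six points, and the pairs omitted by different
rich circles are disjoint. One of the omitted pairs therefore consists of two
sites, and these lie on all the remaining rich circles. By part~(4) of
Theorem~\ref{thm:finite}, the curve lies on a plane or a sphere, so
Theorem~\ref{thm:main} applies. A nonplanar example is given in
Appendix~\ref{sec:five}.
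\end{proof}

\section{The two families of curves}\label{sec:families}

It remains to describe the curves that appear in Theorem~\ref{thm:main}. We
begin with lines, for which the answer is elementary. A circle has
\emph{axis} $K$ if it is an orbit of the group of rotations about the
line~$K$.

\begin{proposition}\label{prop:lines}
A line $K$ contains a curve of equilibria if and only if no site lies on~$K$
and, for every circle $O$ with axis $K$,
\[
 \sum_{\ba_i\in O}q_i=0,\qquad\sum_{\ba_i\in O}q_i\ba_i=0.
\]
In this case $U$ and $E$ vanish on all of $K$.
\end{proposition}

\begin{proof}
If $K$ contains a curve of equilibria, then it contains no site and $E=0$ on
$K$, as at the end of the proof of Theorem~\ref{thm:main}. Moreover $U=0$ on
$K$, because $U$ decays at infinity.

Take $K$ to be the $x_3$-axis, and assume that it contains no site. Let $O_l$
be the circles with axis $K$ that contain some site, and let $\zeta_l$ and
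$\rho_l>0$ be their heights and radii. At the point $(0,0,s)$, the potential
and the horizontal part of the field are
\[
 \sum_l\frac{\sum_{\ba_i\in O_l}q_i}{((s-\zeta_l)^2+\rho_l^2)^{1/2}}
 \qquad\text{and}\qquad
 -\sum_l\frac{\sum_{\ba_i\in O_l}q_i\,(a_{i1},a_{i2})}
 {((s-\zeta_l)^2+\rho_l^2)^{3/2}}.
\]
If we continue these sums analytically to $s=\zeta_l+\mathrm i\rho_l$, only
the $l$th term can become unbounded. So they vanish identically if and only
if all the numerators vanish, which is the stated condition.
\end{proof}

Circles reduce to lines. If $U=c$ and $E=0$ on a circle $K$, and $\cK$ is a
Kelvin transform centered at a point of $K$, then $\cK(U-c)$ is the potential
of a configuration as in Proposition~\ref{prop:lines}. Conversely, the Kelvin
transform of such a configuration, centered at any point off the line, has a
circle of equilibria.

We now turn to neutral lines. An image system with respect to the unit sphere
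is determined by its charges in the open unit ball, which are arbitrary. For
$|\bx|=1$ and $\ba\ne0$ we have $|\bx-\ba^*|=|\bx-\ba|/|\ba|$. Adding the
field of each charge to that of its image, we obtain
\begin{equation}\label{eq:density}
 E(\bx)=\sigma(\bx)\,\bx,
 \qquad
 \sigma(\bx):=\sum_{|\ba_i|<1}q_i\,\frac{1-|\ba_i|^2}{|\bx-\ba_i|^3},
 \qquad|\bx|=1.
\end{equation}
The neutral line is thus the zero set of a linear combination of Poisson
kernels.

\begin{proof}[Proof of Theorem~\ref{thm:flexible}]
We may assume that $\Sigma$ is the unit sphere. Each curve of $\Lambda$
separates~$\Sigma$, so it is the regular zero set of a smooth function. The
product $\sigma_0$ of these functions has $\Lambda$ as its regular zero set.

The Poisson kernels span a dense subspace of $C^{k+1}(\Sigma)$. Indeed,
suppose that a continuous functional annihilates all of them. Expanding the
kernel in powers of $\ba$ \cite[Chapter~5]{ABR}, we see that the functional
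annihilates every spherical harmonic, so it is zero. We can therefore choose
an image system whose function $\sigma$ in~\eqref{eq:density} is as close to
$\sigma_0$ in $C^{k+1}$ as we wish. By the implicit function theorem, the
zero set of $\sigma$ is regular and has the form $\Psi(\Lambda)$, with $\Psi$
close to the identity in $C^k$.

At a point of $\Psi(\Lambda)$, the Hessian of $U$ vanishes on pairs of
vectors tangent to $\Sigma$. Its mixed normal-tangential entries are given by
$-\nabla\sigma\ne0$. Hence it has rank two, and near this point $\Crit(U)$ is
contained in a smooth curve. That curve must be $\Psi(\Lambda)$, which proves
the last assertion.
\end{proof}

\appendix

\section{Five charges with a nonplanar curve of equilibria}\label{sec:five}

Consider the coplanar sites
\[
 \ba_1=(\tfrac12,0,0),\quad\ba_2=(0,\tfrac12,0),\quad
 \ba_3=(2,0,0),\quad\ba_4=(0,2,0),\quad\ba_5=(0,0,0),
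\]
with the charges
\[
 q_1=q_2=1,\qquad q_3=q_4=-2,\qquad q_5=-\tfrac32.
\]
This is an image system with respect to the unit sphere. Let
$f(s):=(\frac54-s)^{-3/2}$, which is positive, increasing and strictly convex
on $[-1,1]$, with $f(\frac14)=1$. By~\eqref{eq:density}, the field vanishes
on
\[
 \Gamma:=\{\bx:|\bx|=1,\ f(x_1)+f(x_2)=2\}.
\]

At a critical point of $f(x_1)+f(x_2)$ on the sphere, one has $x_3=0$ and
$x_1x_2>0$. On the quadrant of the equator where $x_1,x_2\le0$, this function
is smaller than~$2$. On the quadrant where $x_1,x_2\ge0$, it is larger than
$f(0.7)>2$. On the other two quadrants it is strictly monotone. Hence
$\Gamma$ is smooth and meets the equator at exactly two points. Its
projection to the unit disk is a level set of a function with no critical
points, so it is a single arc. Thus $\Gamma$ is a smooth simple closed curve.

The curve $\Gamma$ is symmetric under $x_3\mapsto-x_3$ and is not the
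equator. If it were planar, its plane would therefore be vertical, and its
projection would be a segment. This is impossible, since the strictly convex
function $f(x_1)+f(x_2)$ is not constant on any segment.

\end{document}
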